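\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[textwidth=155mm,textheight=235mm,centering]{geometry}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\bl}{bl}
\DeclareMathOperator{\dz}{dz}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Up}{Up}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\GG}{\mathcal G}
\newcommand{\CC}{\mathcal C}
\newcommand{\TT}{\mathcal T}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\DD}{\mathcal D}
\newcommand{\PS}{\mathcal S}
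\newcommand{\VV}{\mathbf V}
\newcommand{\bb}{\mathbf b}
\newcommand{\cc}{\mathbf c}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wh}{\widehat}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=2.6em}
\title{A reduction theorem for the Dade--Turull conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Turull strengthened Dade's projective conjecture so that it records degree
residues, $p$-adic fields of values and local Schur indices. We reduce this
conjecture, for all primes and all blocks, to a condition on quasisimple
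groups. The height-zero part of the argument gives a separate reduction of
Turull's refinement of the Alperin--McKay conjecture. The main tool is a form
of semilinear centralization that retains Brauer classes. We verify the
inductive conditions for simple groups with cyclic Sylow $p$-subgroups. Both
conjectures therefore hold for every finite group whose composition factors
have cyclic Sylow $p$-subgroups.
\end{abstract}
\maketitle

\section*{Introduction}

Fix a prime $p$, a finite group $G$ and a central $p$-subgroup $Z$ of $G$. For
an irreducible character $\psi$ of a finite group $H$, write
$|H|/\psi(1)=p^{d(\psi)}r(\psi)$ with $p\nmid r(\psi)$. Let $\bb$ be a
$p$-block of $G$ whose defect groups properly contain $Z$, let
$\lambda\in\Irr(Z)$, and let $d\geq0$. Dade's projective conjecture
\cite{Dad94} asserts that
\[
 \sum_{\sigma}(-1)^{|\sigma|}\,
 \bigl|\{\psi\in\Irr(G_\sigma\mid\lambda)\mid
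          \bl(\psi)^G=\bb,\ d(\psi)=d\}\bigr|=0,
\]
where $\sigma$ runs over the $G$-classes of chains of $p$-subgroups starting
at $Z$.

Three arithmetic refinements have been proposed. Following Isaacs and Navarro
\cite{IN02}, Uno \cite{Uno04} also prescribed $\pm r(\psi)$ modulo $p$.
Navarro \cite{Nav04} introduced Galois automorphisms, which amounts to
prescribing the field $\Q_p(\psi)$. Turull added the Schur index over $\Q_p$,
first for the McKay and Alperin--McKay conjectures \cite{Tur08a} and later for
Dade's conjecture \cite{Tur17}. By the \emph{Dade--Turull conjecture} we mean
the displayed identity with all of these invariants prescribed simultaneously.
The \emph{Alperin--McKay--Turull conjecture} asks for a bijection preserving
the same invariants between the height-zero characters of a block and those of
its Brauer correspondent. Turull proved both statements for $p$-solvable
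groups \cite{Tur13,Tur17}.

Reductions to simple groups are known for weaker conjectures. Sp\"ath
\cite{Sp17} reduced Dade's projective conjecture to her Character Triple
Conjecture for quasisimple groups, and Rossi \cite{Ros24} showed that the
latter reduces to itself. Neither theorem involves Galois automorphisms. These
were incorporated by Navarro, Sp\"ath and Vallejo \cite{NSV20} for the McKay
conjecture, by Feng, Fu and Zhou \cite{FFZ23,FFZ25} for the weight conjecture,
and by Chen \cite{Ch26} for the Alperin--McKay conjecture. Their relations
between $\mathcal H$-triples do not record Schur indices. To our knowledge, no
reduction has been available for a Galois version of Dade's conjecture, or for
Turull's refinement of the McKay or the Alperin--McKay conjecture.

We supply these reductions. Put $\GG=\Gal(\overline\Q_p/\Q_p)$. Let $\CC_+$
and $\CC_-$ be the sets of chains of even and of odd length that start at $Z$
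and whose terms are elementary abelian modulo $Z$. Write $\Irr(\CC_\pm)$ for
the set of pairs $(\sigma,\psi)$ with $\sigma\in\CC_\pm$ and
$\psi\in\Irr(G_\sigma)$, and $\dz(G,Z)$ for the set of irreducible characters
in blocks with defect group $Z$. The relation $\approx$ is introduced in
Definition~\ref{def:rel}, and the conditions iDT and iAMT in
Definition~\ref{def:ind}.

\begin{thmA}
Let $G$ be a finite group whose non-abelian simple sections satisfy the iDT
condition for $p$. Let $G\trianglelefteq A$ with $A$ finite, and let
$Z\leq Z(G)$ be a $p$-subgroup normal in $A$. Then there is an
$A\times\GG$-equivariant bijection
\[
 \Irr(\CC_+)/G\longrightarrow\Irr(\CC_-)/G\ \sqcup\ \dz(G,Z)
\]
under which corresponding pairs are related by $\approx$. In particular, the
Dade--Turull conjecture holds for $G$ at $p$.
\end{thmA}

\begin{thmB}
Let $G$ be a finite group whose non-abelian simple sections satisfy the iAMT
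condition for $p$. Let $G\trianglelefteq A$ with $A$ finite, and let $D$ be a
$p$-subgroup of $G$. Then there is an $N_A(D)\times\GG$-equivariant bijection
$\chi\mapsto\psi$ between the height-zero characters of $G$ and of $N_G(D)$ in
blocks with defect group $D$, such that $(A,\chi)\approx(N_A(D),\psi)$. In
particular, the Alperin--McKay--Turull conjecture holds for $G$ at $p$.
\end{thmB}

In both theorems the Brauer class of a character is preserved, and not only
its order, the Schur index. Each inductive condition is the conclusion of the
corresponding theorem for quasisimple groups, so the two statements reduce to
themselves. The conditions demand more than those of \cite{Sp17} and
\cite{Ch26}, and we do not verify them for all simple groups. We do verify
them in one general case, which gives an unconditional result.

\begin{thmC}
If every composition factor of $G$ has cyclic (possibly trivial) Sylow
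$p$-subgroups, then the conclusions of Theorems~A and~B hold for $G$.
\end{thmC}

The defect groups in Theorem~C are arbitrary, and the $p$-solvable groups form
a special case.

The central idea is Chen's semilinear centralization \cite[Section~3]{Ch26}.
He lets the stabilizer of a character under group and Galois automorphisms act
on a finite central extension, and applies induction on the central index in
an auxiliary ambient group. His construction uses comparison functions and
discards the way in which the intertwining matrices multiply. That
multiplication is what determines the Brauer class. We therefore work with the
whole group of semilinear intertwiners, and take the auxiliary ambient group
to be a finite quotient of one of its open subgroups. A decomposition of the
set of chains along a normal subgroup then carries the induction to characters
of all defects.

Several other ingredients have precedents. Our relation combines a class of
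the kind studied by Turull in the Brauer--Clifford group \cite{Tur09} with the
central and block conditions of \cite{NS14,Sp17}; compare also \cite{MM19}.
The treatment of chains is in the spirit of Robinson's cancellation theorems
\cite{Rob02}. The Dade--Glauberman--Nagao (DGN) step follows the pattern of
\cite{Tur08b,Lad11,Fu26,ChDGN}: an action on a Brauer quotient is lifted by
normalizing a determinant. We prove the form that we need, and no result of
\cite{Ch26} or \cite{ChDGN} is assumed.

Section~\ref{sec:not} defines the relation and the inductive conditions.
Section~\ref{sec:tr} contains the Clifford theory and the DGN correspondence.
Semilinear centralization is developed in Section~\ref{sec:cent}, and
quasisimple components are treated in Section~\ref{sec:comp}. Theorems~A and~B
are proved in Section~\ref{sec:red}, and Theorem~C in Section~\ref{sec:ex}.

\section{Notation and the inductive conditions}\label{sec:not}

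\subsection{Characters and chains}
Let $\K=\overline\Q_p$, with valuation ring $\OO$, maximal ideal $\mm$,
residue field $k$ and valuation $\nu$, normalized by $\nu(p)=1$. The symbol
$\equiv$ denotes congruence modulo $\mm$. Characters take values in $\K$,
groups act on the left, and $c_a$ is conjugation by $a$. A \emph{lattice} is
the $\OO$-span of a basis. For a group algebra element $s$ and a set $X$ of
group elements, $s_X$ is the part of $s$ supported on $X$. An \emph{ambient
group} of $G$ is a finite group $A$ with $G\trianglelefteq A$. We put
$m(G)=|G:Z(G)|$.

For $\psi\in\Irr(H)$ let $\delta(\psi)=|H|/\psi(1)$, so that
$d(\psi)=\nu(\delta(\psi))$. For non-zero rational numbers, $r\sim r'$ means
that $r/r'\in\pm1+p\mathbb Z_p$. The defect of a block $\bb$ is $d(\bb)$, and
$\lambda_\bb$ is its central function. If $Z\leq Z(G)$ is a $p$-group, then
$\dz(G,Z)$ consists of the characters with $d(\chi)=\nu(|Z|)$. Restriction to
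$Z$ and reduction modulo $\mm$ identify these characters with the pairs formed
by a linear character of $Z$ and a simple projective $k[G/Z]$-module
\cite[Theorems~9.12 and~9.13]{Nav98}.

Let $G\trianglelefteq A$, and let $Z\leq Z(G)$ be a $p$-subgroup normal in
$A$. Write $\CC(G,Z)$ for the set of chains $\sigma=(Z=Q_0<\dots<Q_n)$ of
$p$-subgroups with $Q_n/Z$ elementary abelian, and put $|\sigma|=n$. Since
$Q_nC_G(Q_n)\leq G_\sigma\leq N_G(Q_n)$, block induction from $G_\sigma$ to
$G$ is defined. In the Burnside ring of $A$, set
\[
 \St(G,Z)=\CC(G,Z)_+-\CC(G,Z)_-.
\]
An element of the Burnside ring is determined by its \emph{marks}, that is, by
its numbers of fixed points under the subgroups $J\leq A$. Let $\PS^J(G,Z)$ be
the poset of $J$-invariant $p$-subgroups of $G$ properly containing $Z$. For a
finite poset $\PS$, let $\epsilon(\PS)=\sum_c(-1)^{\#c}$, the sum being over
all chains $c$ of $\PS$, including the empty one. This is a homotopy
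invariant, and it vanishes if $\PS$ is contractible. Recall that comparable
poset maps are homotopic \cite[Section~1]{Qui78}.

\begin{lemma}\label{lem:marks}
Let $J\leq A$.
\begin{enumerate}
\item If $D\in\PS^J(G,Z)$ and $D/Z$ is not elementary abelian, then the
$J$-fixed chains of subgroups from $Z$ to $D$ have signed count zero.
\item The mark of $\St(G,Z)$ at $J$ is $\epsilon(\PS^J(G,Z))$.
\item This mark is zero if $\PS^J(G,Z)$ has a member $R$ such that $QR$ is a
subgroup for every member $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (iii), the poset is contracted by $Q\leq QR\geq R$. The same contraction,
with $R=\Phi(D)Z$, applies to the open interval between $Z$ and $D$. This
gives (i), and (ii) follows.
\end{proof}

By (ii), the use of $\CC(G,Z)$ in place of all chains does not change the
alternating sums in the introduction.

\subsection{Semilinear symmetries}
An \emph{$(A,G)$-pair} is a pair $x=(B,\psi)$ with $B\leq A$ and
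$\psi\in\Irr(H)$, where $H=B\cap G$. Let $V$ afford $\psi$. A \emph{symmetry}
of $x$ is a pair $(b,T)$, where $b\in B$ and $T$ is a bijection of $V$,
semilinear with respect to some $\gamma\in\GG$, such that $ThT^{-1}=bhb^{-1}$
on $V$ for all $h\in H$. We say that it lies \emph{over} $(b,\gamma)$, and
call it \emph{linear} if $\gamma=1$. A symmetry over $(b,\gamma)$ exists
precisely when $(b,\gamma)$ fixes $\psi$, and it is then unique up to a
scalar. The symmetries $(h,h)$ form a normal subgroup, which we identify with
$H$. The quotient $E_x$ is an extension
\[
 1\longrightarrow\K^\times\longrightarrow E_x\longrightarrow\Gamma_x
  \longrightarrow1,
\]
where $\Gamma_x$ is the image of $(B\times\GG)_\psi$ in $A/G\times\GG$.

We give $V$ the discrete topology and the symmetries the topology of pointwise
convergence. Concretely, after a basis of $V$ is fixed, the coordinatewise
actions of the small open subgroups of $\GG$ form a neighbourhood basis of the
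identity. Each homomorphism constructed below depends on finitely many
matrices, and these are defined over a finite extension of $\Q_p$. It
therefore respects these neighbourhood bases and is continuous.

Let $s\in(\OO A)^G$, and let $e\in E_x$ be the class of a linear symmetry
$(b,T)$. The operator $(s_{Hb}b^{-1})T$ on $V$ commutes with $H$. It is thus a
scalar $\omega_x(s,e)$, which depends only on $s$ and $e$. We have
\begin{equation}\label{eq:omega}
 \omega_x(s,ce)=c\,\omega_x(s,e)\qquad(c\in\K^\times).
\end{equation}
If $e$ has finite order, then $H$ and $T$ generate a finite group. This group
stabilizes a lattice, so $\omega_x(s,e)\in\OO$. Every linear element of $E_x$
has a scalar multiple of finite order.

\begin{definition}\label{def:rel}
For $(A,G)$-pairs $x=(B,\psi)$ and $y=(B',\psi')$, we write $x\approx y$ if
the following conditions hold.
\begin{enumerate}
\item $C_A(G)\leq B\cap B'$, $\Gamma_x=\Gamma_y$ and
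$\delta(\psi)\sim\delta(\psi')$.
\item There is an isomorphism of topological groups $\phi:E_x\to E_y$ that
induces the identity on $\K^\times$ and on $\Gamma_x$, and satisfies
$\phi(c,\id)=(c,\id)$ for all $c\in C_A(G)$.
\item This isomorphism satisfies $\omega_x(s,e)\equiv\omega_y(s,\phi(e))$ for
all $s\in(\OO A)^G$ and all linear $e\in E_x$ of finite order.
\end{enumerate}
\end{definition}

This is an equivalence relation on the pairs with $C_A(G)\leq B$. It is
compatible with the action of $A\times\GG$, and each such pair is related to
its $G$-conjugates. The \emph{type} $[x]$ is the class of $x$ under $\approx$
and $A\times\GG$-conjugacy together. Let $\TT(A,G)$ be the free abelian group
on the set of types.

Let $X$ be a finite $A$-set on which $C_A(G)$ acts trivially. Put
\[
 \Irr(X)=\{(u,\psi)\mid u\in X,\ \psi\in\Irr(G_u)\},
\]
and regard $(u,\psi)$ as the pair $(A_u,\psi)$. We view $\Irr(G)$ as $\Irr(X)$
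for a one-point set $X$. If $\XX\subseteq\Irr(X)$ is $A\times\GG$-stable, let
$[\XX]$ be the sum of the types of a set of $A\times\GG$-orbit
representatives. The stabilizer of the $G$-orbit of $x$ is the preimage of
$\Gamma_x$. Hence $[\XX]=[\YY]$ if and only if there is an
$A\times\GG$-equivariant bijection $\XX/G\to\YY/G$ under which corresponding
pairs are related by $\approx$. The map $X\mapsto[\Irr(X)]$ is additive, and
we write $\Delta(G,Z)$ for the image of $\St(G,Z)$.

We say that $x=(B,\psi)$ \emph{belongs} to the block $\bb$ of $G$ if
$\bl(\psi)^G=\bb$. Equivalently, $\omega_x(s,1)$ reduces to $\lambda_\bb(s)$
for all $s\in Z(\OO G)$. In this case
$d(\psi)\leq d(\bl(\psi))\leq d(\bb)$ by \cite[Lemma~4.13]{Nav98}. The pair
has \emph{height zero} if it belongs to a block $\bb$ with $d(\psi)=d(\bb)$.
This depends only on its type. Let $\pr_0$ be the projection of $\TT(A,G)$
onto the span of the types of height zero.

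\subsection{The inductive conditions}
Let $\Irr_0(G)$ be the set of height-zero characters of $G$. Let $\Loc(G)$ be
the set of pairs $(D,\psi)$, where $D$ is a $p$-subgroup of $G$ and
$\psi\in\Irr_0(N_G(D))$ lies in a block with defect group $D$. By Brauer's
first main theorem and the inequalities above, $(D,\psi)\in\Loc(G)$ if and
only if the pair $(N_A(D),\psi)$ has height zero and $p^{d(\psi)}=|D|$. We
consider three assertions in $\TT(A,G)$:
\begin{align*}
 \mathsf D(A,G,Z):&\qquad \Delta(G,Z)=[\dz(G,Z)],\\
 \mathsf D_0(A,G,Z):&\qquad \pr_0\Delta(G,Z)=[\dz(G,Z)],\\
 \mathsf M(A,G):&\qquad [\Irr_0(G)]=[\Loc(G)].
\end{align*}
We write $\mathsf D(G)$, $\mathsf D_0(G)$ or $\mathsf M(G)$ if the assertion
holds for all choices of $A$ and $Z$. The bijections of Theorems~A and~B exist
precisely when $\mathsf D(G)$ and $\mathsf M(G)$, respectively, hold.

\begin{definition}\label{def:ind}
A non-abelian simple group $S$ satisfies the \emph{iDT condition} for $p$ if
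$\mathsf D(G\rtimes\Aut(G),G,O_p(G))$ holds for every quasisimple group $G$
with $G/Z(G)\cong S$. It satisfies the \emph{iAMT condition} for $p$ if
$\mathsf M(G\rtimes\Aut(G),G)$ holds for every such $G$.
\end{definition}

\subsection{A criterion for the relation}
We next remove the ambient group. Let $X$ be a finite $\Aut(G)$-set, let
$x=(u,\psi)\in\Irr(X)$, and let $V$ afford $\psi$. The module
$\VV_x=\Ind_{G_u}^GV$ is graded by the $G$-orbit of $u$. Let $I_x$ be the
group of pairs $(\alpha,T)$, where $\alpha\in\Aut(G)$ and $T$ is a semilinear
bijection of $\VV_x$ that maps each component $v$ onto the component
$\alpha v$ and satisfies $TgT^{-1}=\alpha(g)$ for $g\in G$. It is an extension
of a subgroup of $\Aut(G)\times\GG$ by $\K^\times$, and it contains the
elements $(c_g,g)$. With $\bar G=G/Z(G)$, define for linear elements
\[
 \varpi_x(\alpha,T)=|\bar G:C_{\bar G}(\alpha)|\,\frac{\tr T}{\dim\VV_x}.
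\]
We call $x$ and $y$ \emph{linked} if $\dim\VV_x\sim\dim\VV_y$ and there is an
isomorphism of topological extensions $I_x\to I_y$, over the same subgroup of
$\Aut(G)\times\GG$, that sends $(c_g,g)$ to $(c_g,g)$ and preserves $\varpi$
modulo $\mm$ on linear elements of finite order.

\begin{lemma}\label{lem:crit}
Let $A$ be an ambient group of $G$.
\begin{enumerate}
\item We have $E_x\cong\{(a,T)\mid a\in A,\ (c_a,T)\in I_x\}/G$. If $e$ is the
class of a linear element $(a,T)$ and $s$ is the sum of the $G$-conjugates of
$a$, then
\[
 \omega_x(s,e)=|G:C_G(a)|\,\frac{\tr T}{\dim\VV_x}.
\]
\item The function $\varpi_x$ takes values in $\OO$ on linear elements of
finite order.
\item Linked pairs are related by $\approx$. The converse holds if
$A=G\rtimes\Aut(G)$ and $Z(G)$ acts faithfully on $\VV_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each coset of $G$ contains an element $(a,T)$ with $a\in A_u$, and restriction
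to the component $u$ gives the isomorphism in (i). The operator
$(sa^{-1})T=\sum_{g\in G/C_G(a)}gTg^{-1}$ commutes with $G$ and is unchanged
when $(a,T)$ is multiplied by an element of $G$. Its diagonal block at $u$ is
the scalar $\omega_x(s,e)$, and so are all its other diagonal blocks. Taking
traces proves (i).

Let $W$ be the kernel of the action of $Z(G)$ on $\VV_x$. If $\alpha(g)=gz$
with $z\in Z(G)$, then conjugation by $g$ multiplies $T$ by the scalar of
$z^{-1}$. If $\tr T\neq0$, this forces $z\in W$. In all cases, therefore,
\begin{equation}\label{eq:varpi}
 \varpi_x(\alpha,T)=|G/W:C_{G/W}(\alpha)|\,\frac{\tr T}{\dim\VV_x}.
\end{equation}
The computation in (i), applied to $G/W$, now gives (ii).

The first assertion of (iii) follows from (i), because
$\delta(\psi)=|G|/\dim\VV_x$ and $|G:C_G(a)|$ is a multiple of
$|\bar G:C_{\bar G}(a)|$. For the converse, note that the group of pairs
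$(a,T)$ in (i) is the fiber product of $A$ and $E_x$ over $A/G$. Hence $\phi$
lifts to these groups, fixing the elements $(g,g)$ for $g\in G$ and $(c,\id)$
for $c\in C_A(G)$. Factoring out the latter gives an isomorphism
$I_x\to I_y$. It preserves $\varpi$ modulo $\mm$ by (i) and \eqref{eq:varpi}.
\end{proof}

\section{Transfer results and the DGN correspondence}\label{sec:tr}

Throughout this section, $K\leq G$ are normal subgroups of $A$.

\subsection{Clifford transfer}
Let $x=(B,\theta)$ be an $(A,K)$-pair afforded by $V$. Put $L=B\cap K$ and
$H=B\cap G$. Let $Y\trianglelefteq E_x$ be the preimage of
$\Gamma_x\cap(G/K\times1)$, so that $Y/\K^\times\cong H_\theta/L$. Let $U$ be
a simple $Y$-module on which $c\in\K^\times$ acts as $c^{-1}$, and write $y_U$
for the action of $y\in Y$. An element $h\in H_\theta$ acts on $V\otimes U$ as
$T\otimes(h,T)_U$, for any linear symmetry $(h,T)$. Let $\chi_U$ be the
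character of $\Ind_{H_\theta}^H(V\otimes U)$. By Clifford theory,
$U\mapsto\chi_U$ is a bijection from the isomorphism classes of such modules
onto $\Irr(H\mid\theta)$. It is $E_x$-equivariant, and
\begin{equation}\label{eq:deg}
 \delta(\chi_U)=\delta(\theta)\,|Y:\K^\times|/\dim U.
\end{equation}
Let $F_U$ be the group of pairs $(e,S)$, where $e\in E_x$ and $S$ is a
bijection of $U$, semilinear for the same element of $\GG$ as $e$, with
$Sy_US^{-1}=(eye^{-1})_U$ for all $y\in Y$. We embed $Y$ in $F_U$ by
$y\mapsto(y,y_U)$.

\begin{lemma}\label{lem:cliff}
For the $(A,G)$-pair $z=(B,\chi_U)$, we have $E_z\cong F_U/Y$. Under this
isomorphism $(1,c)$ corresponds to the scalar $c$, and $((a,\id),\id)$
corresponds to $(a,\id)$ for $a\in C_B(G)$. For linear $(e,S)$ and
$s\in(\OO A)^G$,
\begin{equation}\label{eq:cliff}
 \omega_z(s,(e,S))\,\id_U=\sum_{y\in Y/\K^\times}\omega_x(s,ye)\,y_US.
\end{equation}
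\end{lemma}

\begin{proof}
If $e$ is the class of $(b,T)$, then
$h\otimes w\mapsto bhb^{-1}\otimes(T\otimes S)w$ is a symmetry of $z$ on the
induced module. This defines a homomorphism $F_U\to E_z$ with kernel $Y$.
After multiplication by an element of $H$, any symmetry of $z$ preserves the
$\theta$-isotypic component $V\otimes U$. By Schur's lemma it has the form
$T\otimes S$ there, so the homomorphism is surjective.

To compute $\omega_z$, restrict the defining operator to $V\otimes U$ and
project back to this component. Only the cosets $Lhb$ with $h\in H_\theta$
contribute. If $y$ is the class of $(h,T_h)$, the contribution of $Lhb$ is
\[
 (s_{Lhb}(hb)^{-1})T_hT\otimes y_US=\omega_x(s,ye)\,\id_V\otimes y_US.
\]
By \eqref{eq:omega}, it does not depend on the choice of $T_h$.
\end{proof}

If $C_A(G)\leq B$, define
\[
 \Up(x)=\sum_\chi[(B,\chi)]\in\TT(A,G),
\]
where $\chi$ runs over representatives of the $(B\times\GG)_\theta$-orbits on
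$\Irr(H\mid\theta)$.

\begin{proposition}\label{prop:up}
Let $x=(B,\theta)$ and $x'=(B',\theta')$ be $(A,K)$-pairs with
$C_A(G)\leq B\cap B'$, $\Gamma_x=\Gamma_{x'}$ and
$\delta(\theta)\sim\delta(\theta')$. Let $\phi:E_x\to E_{x'}$ be an
isomorphism of topological extensions that fixes $(c,\id)$ for all
$c\in C_A(G)$. Let $P\leq G/K$ be a $p$-subgroup with
$P\times1\trianglelefteq\Gamma_x$. Suppose that
\[
 \omega_x(s,e)\equiv\omega_{x'}(s,\phi(e))
\]
for all $s\in(\OO A)^G$ and all linear $e$ of finite order whose image
centralizes $P$. Then $\Up(x)=\Up(x')$.
\end{proposition}

\begin{proof}
Identify $E_x$ with $E_{x'}$ through $\phi$. The same modules $U$ then
parametrize the characters over $\theta$ and over $\theta'$, compatibly with
orbits. Let $z$ and $z'$ be the pairs given by $U$. Lemma~\ref{lem:cliff} and
\eqref{eq:deg} give conditions (i) and (ii) of Definition~\ref{def:rel} for
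$z$ and $z'$.

The linear elements of $F_U$ form a central extension of a finite group, so
those of finite order form a locally finite subgroup. A linear element of
$E_z$ of finite order has a representative $(e,S)$ of finite order. Choose a
transversal for $Y/\K^\times$ consisting of elements of finite order. Together
with $(e,S)$, it generates a finite group $\Xi\leq F_U$. Let $\bar U$ be a
composition factor of the reduction of a $\Xi$-stable lattice in $U$. The
residue of \eqref{eq:cliff} can be computed on $\bar U$.

The preimage of $P$ in $\Xi\cap Y$ is nilpotent and normal in $\Xi$. Its Sylow
$p$-subgroup $\wh P$ thus acts trivially on $\bar U$. Since $s$ is
$G$-invariant, $\omega_x(s,\cdot)$ is invariant under conjugation by $Y$.
Hence $\wh P$ permutes the terms of \eqref{eq:cliff} by conjugation, according
to the action of $P$ on the images of the elements $ye$. Terms in one orbit
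act identically on $\bar U$, so non-trivial orbits contribute zero. The same
is true for $x'$, and the remaining terms are congruent by hypothesis. Thus
$z\approx z'$.
\end{proof}

Taking $P=1$, we obtain a homomorphism $\Up:\TT(A,K)\to\TT(A,G)$. Suppose that
$C_A(K)$ acts trivially on an $A$-set $X$. Then $\Up$ sends the class of a
stable set of pairs $(u,\theta)$ to the class of the set of pairs $(u,\chi)$
lying above them.

Now let $C_A(G)\leq A_1\leq A$ and $G_1=A_1\cap G$. Every $(A_1,G_1)$-pair is
an $(A,G)$-pair, and $s_{A_1}$ is $G_1$-invariant for $s\in(\OO A)^G$. Hence
$\approx$ is preserved, and we obtain a homomorphism
$\Ind:\TT(A_1,G_1)\to\TT(A,G)$.

\begin{lemma}\label{lem:height}
\leavevmode
\begin{enumerate}
\item Suppose that an $(A_1,G_1)$-pair belongs to a block of $G_1$ and has
height zero as an $(A,G)$-pair. Then it has height zero as an
$(A_1,G_1)$-pair.
\item Suppose that $x=(B,\theta)$ belongs to a block of $K$ and that
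$z=(B,\chi)$ has height zero, where $\chi\in\Irr(H\mid\theta)$. Then $x$ has
height zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because block induction is transitive and does not decrease
defects. In (ii), let $x$ and $z$ belong to $\cc$ and $\bb$. Evaluating
$\omega_z(\cdot,1)$ on the sum of the $G$-conjugates of the idempotent of
$\cc$ shows that $\bb$ covers $\cc$. Since $z$ has height zero, a defect group
$D$ of $\bl(\chi)$ is also one of $\bb$. By Kn\"orr's theorem
\cite[Theorem~9.26]{Nav98}, the group $D\cap L=D\cap K$ is a defect group of a
conjugate of $\bl(\theta)$ and of a conjugate of $\cc$. Finally, a character
of a normal subgroup lying under a height-zero character has height zero
\cite[Lemma~2.2]{Mur94}. Thus $d(\theta)=d(\bl(\theta))=d(\cc)$.
\end{proof}

\subsection{Brauer quotients and lifting}
For a $p$-group $P$ and a $kP$-module $M$, let $M(P)$ be the Brauer quotient
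and $\Br_P:M^P\to M(P)$ the canonical map. The linear form of the next lemma
is due to Dade, with a published proof by Puig \cite{Pui86}. For forms over
finite fields, see \cite{Tur08b} and \cite[Theorem~4.2]{Fu26}. We include a
proof, by reduction to abelian groups.

\begin{lemma}\label{lem:slash}
Let $V$ be a $kP$-module such that $\End_k(V)$ is a permutation module and
$\End_k(V)(P)\neq0$. Let $\mathcal N$ be the group of pairs $(\alpha,T)$,
where $\alpha\in\Aut(P)$ and $T$ is a semilinear bijection of $V$ with
$TuT^{-1}=\alpha(u)$ for $u\in P$. Then $\End_k(V)(P)=\End_k(V')$ for a space
$V'$ with a continuous action of $\mathcal N$. In this action, $(\alpha,T)$ is
semilinear for the same field automorphism as $T$, and a linear element
$(1,T)$ acts as $\Br_P(T)$.
\end{lemma}

\begin{proof}
We use induction on $|P|$, and may assume $P\neq1$. Let $Q=\Omega_1(Z(P))$.
For $R<Q$, let $\Omega_R$ be the augmentation ideal of $k[Q/R]$. By Dade's
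classification for abelian $p$-groups \cite{Dad78}, there are unique integers
$n_R$ such that $M\oplus V$ is an endo-permutation $kQ$-module, where
\[
 M=\bigotimes_{R<Q}\Omega_R^{\otimes n_R}.
\]
Here negative powers denote powers of the dual, $n_R=0$ if $|Q:R|=2$, and
$n_R\in\{0,1\}$ if $|Q:R|=p>2$. The modules $\Omega_R$ are defined over
$\mathbb F_p$, so uniqueness gives $n_{\alpha(R)}=n_R$ for
$(\alpha,T)\in\mathcal N$. Hence $\mathcal N$ acts semilinearly on $M$: the
automorphism $\alpha$ acts on group elements, permuting the tensor factors,
and the field automorphism acts on coefficients. Thus $\mathcal N$ acts
continuously on $V_1=\Hom_k(M,V)(Q)$.

The algebra $\End_k(M\oplus V)(Q)$ is a full matrix algebra
\cite[\S28]{The95}. Its corner $\End_k(M)(Q)$ is $k$, because
$\End_k(\Omega_R)$ is the sum of $k$ and a free $k[Q/R]$-module. Therefore
composition identifies $\End_k(V)(Q)$ with $\End_k(V_1)$. A linear element
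$(\alpha,T)$ with $\alpha|_Q=\id$ acts on $V_1$ as $\Br_Q(T)$. This applies in
particular to $(c_u,u)$ for $u\in P$. For $u\in Q$, the element $\Br_Q(u)$ is
central of $p$-power order, and hence trivial.

Thus $V_1$ is a $k[P/Q]$-module. Its endomorphism algebra is a permutation
module with Brauer quotient $\End_k(V)(P)$, and $\mathcal N$ maps to the
analogous group for $(P/Q,V_1)$. The induction hypothesis completes the proof.
\end{proof}

The next lemma is a version of the determinant normalization of
\cite{Lad11,ChDGN}. Let $x=(B,\theta)$ and $y=(B',\theta')$ be $(A,K)$-pairs,
afforded by $V$ and $V'$, with $B'\leq B$ and $\Gamma_x=\Gamma_y$. Suppose
that $\Sigma=(B'\times\GG)_{\theta'}$ fixes $\theta$, and put $L=B'\cap K$.
Both $E_x$ and $E_y$ then consist of the symmetries over $\Sigma$, taken
modulo $L$.

\begin{lemma}\label{lem:lift}
Let $\Lambda\subseteq V$ and $\Lambda'\subseteq V'$ be $L$-stable lattices
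that every symmetry over $\Sigma$ maps onto scalar multiples of themselves.
Suppose that the following data are given.
\begin{enumerate}
\item A continuous homomorphism $t$ that assigns to each symmetry $(b,T)$ of
$x$ over $\Sigma$ with $T\Lambda=\Lambda$ the reduction to
$\Lambda'/\mm\Lambda'$ of a symmetry of $y$ over the same element. It sends
each unit scalar to its residue, and $(l,l)$ to the action of $l$ for
$l\in L$.
\item A subspace $W\leq\Hom_\K(V',V)$ of $p'$-dimension that is stable under
$f\mapsto TfT'^{-1}$ whenever $T$ and $T'$ lie over the same element of
$\Sigma$. The determinant of $L$ on $W$ has $p'$-order.
\end{enumerate}
Then there is a homomorphism $(b,T)\mapsto(b,T')$ inducing an isomorphism of
topological extensions $E_x\to E_y$, such that $T'$ reduces to $t(b,T)$
whenever $T\Lambda=\Lambda$. It fixes $(c,\id)$ if $t(c,\id)=\id$.
\end{lemma}

\begin{proof}
Fix a basis vector $w$ of the top exterior power of the lattice
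$W\cap\Hom_\OO(\Lambda',\Lambda)$. Suppose that $T\Lambda=\Lambda$. The lifts
$T'$ of $t(b,T)$ are determined up to a factor in $1+\mm$, and each pair
$(T,T')$ multiplies $w$ by a unit. The group $\OO^\times$ is the direct
product of the $p'$-roots of unity and $1+\mm$, and the $(\dim W)$th power map
is bijective on $1+\mm$. Hence there is exactly one lift for which this unit
is a $p'$-root of unity.

The pairs $(T,T')$ so obtained form a group. It contains the pairs given by
unit scalars and by elements of $L$, as well as those in the last assertion.
We extend the map to all symmetries over $\Sigma$ by $cT\mapsto cT'$.
\end{proof}

\subsection{The DGN correspondence}
Let $Z\leq Z(G)\cap K$ be a $p$-subgroup normal in $A$. Let $\CC^K$ be the set
of chains $\tau\in\CC(G,Z)$ whose last term $D$ satisfies $D\cap K=Z$. For
such a chain,
\[
 K_\tau=N_K(D),\qquad K_\tau/Z=C_{K/Z}(D/Z),
\]
and its image $\bar\tau$ lies in $\CC(G/K,1)$.

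\begin{theorem}\label{thm:dgn}
There is an $A\times\GG$-equivariant bijection between
\begin{enumerate}
\item the $K$-orbits of pairs $(\tau,\zeta')$ with $\tau\in\CC^K$ and
$\zeta'\in\dz(K_\tau,Z)$, and
\item the pairs $(\bar\tau,\zeta)$ with $\zeta\in\dz(K,Z)$ and
$\bar\tau\in\CC(G_\zeta/K,1)$.
\end{enumerate}
Corresponding pairs satisfy $\Up(A_\tau,\zeta')=\Up(A_{\bar\tau},\zeta)$.
\end{theorem}

\begin{proof}
Put $K_0=K/Z$, and let $M/K$ be the last term of $\bar\tau$. A chain $\tau$
with image $\bar\tau$ is determined by the complement $P=D/Z$ to $K_0$ in
$M/Z$. We recall the usual DGN bijection. An $M$-invariant block idempotent
$\beta$ of $kK_0$ of defect zero is a block idempotent of $k[M/Z]$. Its defect
groups form a $K_0$-class of complements $P$, and $\Br_P(\beta)$ is a block
idempotent of defect zero of $kC_{K_0}(P)$. Conversely, since
$N_{M/Z}(P)=P\times C_{K_0}(P)$, Brauer's first main theorem shows that each
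complement, together with a block of defect zero of its centralizer in $K_0$,
arises from a unique $\beta$. Keeping the linear character of $Z$ fixed gives
the required equivariant bijection.

Let $x=(A_{\bar\tau},\zeta)$ and $y=(A_\tau,\zeta')$ correspond, and put
$L=K_\tau$. By equivariance, we are in the situation preceding
Lemma~\ref{lem:lift}. Choose stable lattices $\Lambda$ and $\Lambda'$. Their
reductions $\bar V$ and $\bar V'$ are simple, so the lattices are unique up to
scalars. The action of $K_0$ on $\bar V$ extends uniquely to $M/Z$. With
respect to this extension,
\[
 \End_k(\bar V)=kK_0\beta,\qquad
 \End_k(\bar V)(P)=k[L/Z]\Br_P(\beta)=\End_k(\bar V'),
\]
and $\End_k(\bar V)$ is a permutation $kP$-module. By uniqueness of the
extension, the reduction of a symmetry $(a,T)$ over $\Sigma$ with
$T\Lambda=\Lambda$ gives an element $(c_a,\bar T)$ of the group $\mathcal N$
of Lemma~\ref{lem:slash}. Let $t(a,T)$ be its action on $\bar V'$. If $T$ is
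linear and $a$ centralizes $P$, then $t(a,T)=\Br_P(\bar T)$. In particular,
$t$ has the stated values on scalars and on $L$, and $t(c,\id)=\id$ for
$c\in C_A(G)$. Consequently $t(a,T)$ conjugates the action of $l\in L$ to that
of $ala^{-1}$. By Schur's lemma, it is the reduction of a symmetry of $y$.

Let $W=\Hom_L(V',V)$, on which $L$ acts trivially, and put $r=\dim W$. Then
$\Br_P(\beta)\bar V=\bar V'\otimes\bar W$ with $\dim\bar W=r$. The permutation
$kP$-module $\End_k(\bar W)$ has Brauer quotient $k$, so $r^2\equiv1$.
Lemma~\ref{lem:lift} therefore gives $\phi:E_x\to E_y$.

For $f\in\End_k(\bar V)^P$, Schur's relations read
\[
 \sum_{g\in K_0}gfg^{-1}=\frac{|K_0|}{\zeta(1)}\tr(f)\,\id.
\]
Applying $\Br_P$ leaves the terms with $g\in L/Z$. Take for $f$ the action of
a primitive idempotent of $k[L/Z]\Br_P(\beta)$. We obtain
$r|K_0|/\zeta(1)\equiv|L/Z|/\zeta'(1)$, and hence
$\delta(\zeta)\sim\delta(\zeta')$.

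Finally, let $e=(a,T)$ be linear of finite order, with $a\in A_\tau$
centralizing $M/K$. Then $a$ centralizes $P$, and $T\Lambda=\Lambda$. For
$s\in(\OO A)^G$, the image of $s_{Ka}a^{-1}$ in $kK_0$ is $P$-fixed, and its
Brauer image is the image of $s_{La}a^{-1}$. Applying $\Br_P$ to the reduction
of the scalar $(s_{Ka}a^{-1})T$ gives
$\omega_x(s,e)\equiv\omega_y(s,\phi(e))$. Since
$M/K\times1\trianglelefteq\Gamma_x$, Proposition~\ref{prop:up} applies.
\end{proof}

\section{Semilinear centralization and descent}\label{sec:cent}

\subsection{A finite ambient group}
Let $K\leq G$ be normal in $A$, let $\zeta\in\Irr(K)$, and let $x$ be the
$(A,K)$-pair $(A,\zeta)$.

\begin{lemma}\label{lem:finite}
There is an open subgroup $E_0\leq E_x$ such that $E_x=\K^\times E_0$, the
group $\mu=\K^\times\cap E_0$ is finite, and $(c,\id)\in E_0$ for all
$c\in C_A(G)$. It has an open normal subgroup $N$ of finite index that maps
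trivially to $A/K$ and injectively to $\GG$.
\end{lemma}

\begin{proof}
Choose a basis of a module affording $\zeta$, and let $v$ be the exterior
product of the basis vectors. The symmetries that multiply $v$ by a $|K|$th
root of unity form a group containing $K$ and the elements $(c,\id)$. Let
$E_0$ be its image in $E_x$. Then $\mu$ is the group of $\zeta(1)|K|$th roots
of unity, and $E_x=\K^\times E_0$ because $\K$ is algebraically closed. The
coordinatewise action of a small open subgroup of $\GG$ is an open subgroup of
finite index in $E_0$. Take $N$ to be its core.
\end{proof}

Put $\wh A=E_0/N$. The linear elements of $E_0$ embed in this finite group.
Let $\wh G$ be the group of linear elements of $E_0$ lying over $G_\zeta/K$.
Then
\begin{equation}\label{eq:index}
 \wh G\trianglelefteq\wh A,\qquad \mu\leq Z(\wh G),\qquad
 \wh G/\mu\cong G_\zeta/K,\qquad m(\wh G)\leq|G:K|.
\end{equation}
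Let $\wh Z$ be the Sylow $p$-subgroup of $\mu$, and let $\iota$ be the
character $c\mapsto c^{-1}$ of $\mu$. We use the embedding
\[
 E_0\longrightarrow\wh A\times\GG,\qquad e\longmapsto(eN,\gamma_e),
\]
where $\gamma_e$ is the image of $e$ in $\GG$. Through this embedding, $E_0$
fixes $\iota$.

\subsection{Descent of the relation}
Let $X$ be a finite $A$-set on which $KC_A(G)$ acts trivially. Then $\wh A$
acts on $X$ through $A/K$. For $u\in X$, apply Section~\ref{sec:tr} to the
pair $(A_u,\zeta)$. Its symmetry group is the stabilizer of $u$ in $E_x$, and
$Y=\K^\times\wh G_u$. We obtain a bijection
\[
 \Irr(\wh G_u\mid\iota)\longrightarrow\Irr(G_u\mid\zeta),\qquad
 \eta\longmapsto\zeta*\eta,
\]
and \eqref{eq:deg} becomes
\begin{equation}\label{eq:deg2}
 \delta(\zeta*\eta)=\delta(\zeta)\delta(\eta)/|\mu|.
\end{equation}

\begin{proposition}[Semilinear centralization]\label{prop:cent}
Let $\eta\in\Irr(\wh G_u\mid\iota)$ and $\eta'\in\Irr(\wh G_{u'}\mid\iota)$,
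where $u,u'\in X$.
\begin{enumerate}
\item If $(\wh A_u,\eta)\approx(\wh A_{u'},\eta')$, then
$(A_u,\zeta*\eta)\approx(A_{u'},\zeta*\eta')$.
\item If $(\wh A_u,\eta)$ belongs to a block of $\wh G$ and $(A_u,\zeta*\eta)$
has height zero, then $(\wh A_u,\eta)$ has height zero.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\wh z=(\wh A_u,\eta)$ and $z=(A_u,\zeta*\eta)$, and let $U$ afford
$\eta$. By Lemmas~\ref{lem:cliff} and~\ref{lem:finite},
\[
 E_z\cong\{(e,S)\in F_U\mid e\in E_0\}/\wh G_u.
\]
The map $(e,S)\mapsto(eN,S)$ identifies this group with the preimage in
$E_{\wh z}$ of the open subgroup $E_0/\wh G$ of $\wh A/\wh G\times\GG$. The
map $E_z\to A/G\times\GG$ factors through the embedding of $E_0/\wh G$ in
$A/G\times\GG$, which does not depend on $u$. Thus an isomorphism
$E_{\wh z}\to E_{\wh z'}$ as in Definition~\ref{def:rel} restricts to an
isomorphism of extensions $E_z\to E_{z'}$. It fixes $(c,\id)$ for
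$c\in C_A(G)$, because the corresponding element of $E_0$ centralizes $\wh G$.
The degree condition follows from \eqref{eq:deg2}.

Let $s\in(\OO A)^G$. Consider the cosets $\mu f$ of linear elements of $E_0$
with $\omega_x(s,f)\neq0$. The function $\omega_x(s,\cdot)$ is
$\wh G$-invariant, so by \eqref{eq:omega} an element of $\wh G$ that
stabilizes such a coset centralizes it. We can therefore choose a
$\wh G$-stable set $\mathcal F$ of representatives for these cosets. Set
\[
 \wh s=\sum_{f\in\mathcal F}\omega_x(s,f)\,fN\in(\OO\wh A)^{\wh G}.
\]
This element is independent of $u$, and \eqref{eq:cliff} says that
\begin{equation}\label{eq:hat}
 \omega_z(s,(e,S))=\omega_{\wh z}(\wh s,(eN,S)).
\end{equation}
The congruences for $\wh z$ and $\wh z'$ thus imply those for $z$ and $z'$.
This proves (i).

In (ii), let $z$ and $\wh z$ belong to $\bb$ and $\wh\bb$. By \eqref{eq:hat},
$\lambda_\bb(s)=\lambda_{\wh\bb}(\wh s)$ for $s\in Z(\OO G)$. Applying
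\eqref{eq:hat} to a one-point set, we see that $\zeta*\eta_1$ lies in $\bb$
for every $\eta_1\in\Irr(\wh\bb)$ over $\iota$. Choose a simple module
$\bar U$ of $\wh\bb$ with $\nu(\dim\bar U)=\nu(|\wh G|)-d(\wh\bb)$. Its
projective cover is free over $\wh Z$, so $\bar U$ occurs in the reduction of
some such $\eta_1$. The reduction of $\zeta*\eta_1$ then has a subquotient of
dimension $|G:G_\zeta|\,\zeta(1)\dim\bar U$. Every module in $\bb$ has
dimension divisible by $|G|_p/p^{d(\bb)}$. Hence
\[
 d(\bb)\geq d(\zeta)+d(\wh\bb)-\nu(|\mu|).
\]
Together with \eqref{eq:deg2}, this gives
$d(\bb)-d(\zeta*\eta)\geq d(\wh\bb)-d(\eta)\geq0$, and (ii) follows.
\end{proof}

Let $\XX$ be an $\wh A\times\GG$-stable set of pairs $(u,\eta)$, and suppose
that $C_{\wh A}(\wh G)$ fixes the points $u$ that occur. Define
\[
 \zeta*\XX=\sum[(A_u,\zeta*\eta)]\in\TT(A,G),
\]
the sum being over the $E_0$-orbits of those members of $\XX$ that lie over
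$\iota$. The relation $\approx$ preserves central characters, and an
$\wh A\times\GG$-equivariant bijection is $E_0$-equivariant. By
Proposition~\ref{prop:cent}(i), the element $\zeta*\XX$ therefore depends
only, and additively, on $[\XX]\in\TT(\wh A,\wh G)$.

\subsection{The descent theorem}
Let $Z\leq Z(G)\cap K$ and $\CC^K$ be as in Theorem~\ref{thm:dgn}.

\begin{lemma}\label{lem:chains}
In the Burnside ring of $A$,
\[
 \St(G,Z)=\sum_{\tau\in\CC^K/A}(-1)^{|\tau|}\Ind_{A_\tau}^A\St(K_\tau,Z).
\]
\end{lemma}

\begin{proof}
We compare marks at $J\leq A$. A chain in $\PS^J(G,Z)$, with $Z$ adjoined,
splits uniquely into two parts. The first is a chain $\tau$ whose last term
$D$ satisfies $D\cap K=Z$. The second is a possibly empty chain in
\[
 \PS_D=\{Q\in\PS^J(G,Z)\mid Q>D,\ Q\cap K>Z\}.
\]
The mark on the left is thus $\sum_\tau(-1)^{|\tau|}\epsilon(\PS_D)$. By
Lemma~\ref{lem:marks}(i), we may restrict this sum to the $J$-fixed chains in
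$\CC^K$.

For $Q\in\PS_D$, the group $(Q\cap K)/Z$ meets the center of $Q/Z$
non-trivially. Hence $Q\mapsto N_{Q\cap K}(D)$ maps $\PS_D$ to
$\PS^J(N_K(D),Z)$. The map $R\mapsto RD$ goes in the opposite direction. One
composite is the identity, and the other is bounded above by the identity.
Therefore $\epsilon(\PS_D)=\epsilon(\PS^J(K_\tau,Z))$, as required.
\end{proof}

\begin{theorem}\label{thm:descent}
Suppose that $\mathsf D(L)$ holds for the subgroups $L=K_\tau$ with
$\tau\in\CC^K$, and that $\mathsf D(\wh G)$ holds for the groups $\wh G$
attached to the characters $\zeta\in\dz(K,Z)$. Then $\mathsf D(A,G,Z)$ holds.
The same is true with $\mathsf D_0$ in place of $\mathsf D$ throughout.
\end{theorem}

\begin{proof}
Below, $\tau$ runs over $\CC^K/A$, and $\zeta$ runs over the
$A\times\GG$-orbits on $\dz(K,Z)$. We have
\begin{align*}
 \Delta(G,Z)
 &=\sum_\tau(-1)^{|\tau|}\Ind\Up\Delta(K_\tau,Z)
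  =\sum_\tau(-1)^{|\tau|}\Ind\Up[\dz(K_\tau,Z)]\\
 &=\sum_\zeta\zeta*\Delta(\wh G,\wh Z)
  =\sum_\zeta\zeta*[\dz(\wh G,\wh Z)]
  =[\dz(G,Z)].
\end{align*}
The first equality is Lemma~\ref{lem:chains}, where $\Up$ passes from $K_\tau$
to $G_\tau$ in the ambient group $A_\tau$. The second and the fourth are the
hypotheses. The third is Theorem~\ref{thm:dgn}, combined with the
identification $\CC(\wh G,\wh Z)=\CC(G_\zeta/K,1)$. For the last, note that
$d(\zeta)\geq\nu(|Z|)$ for every $\zeta\in\Irr(K)$, and that
$d(\eta)\geq\nu(|\wh Z|)$ for every $\eta\in\Irr(\wh G)$. By \eqref{eq:deg2},
$\zeta*\eta$ lies in $\dz(G,Z)$ exactly when both inequalities are equalities.

Under the hypotheses for $\mathsf D_0$, the difference
$\Delta(K_\tau,Z)-[\dz(K_\tau,Z)]$ is a combination of types of pairs
$(\rho,\theta)$, with $\rho\in\CC(K_\tau,Z)$, that do not have height zero.
The pairs above these belong to blocks of $G_\tau$, since $\rho$ is also a
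chain of $G_\tau$. By Lemma~\ref{lem:height}, none of them has height zero in
$G$. So the second equality holds after applying $\pr_0$. The fourth does as
well, by Proposition~\ref{prop:cent}(ii).
\end{proof}

\section{Quasisimple components}\label{sec:comp}

In this section $S$ is a non-abelian simple group, $G/Z(G)\cong S^n$, and
$Z=O_p(G)=Z(G)_p$. Let $U$ be the universal covering group of $S$. There is a
homomorphism $\pi:U^n\to G$ with central kernel such that $G=\pi(U^n)Z(G)$,
and automorphisms of $G$ lift uniquely to $\Aut(U^n)=\Aut(U)\wr\mathfrak S_n$.
We identify $\CC(G,Z)$ with $\CC(S^n,1)$, and write $\CC_\pm$ for
$\CC(S,1)_\pm$.

\subsection{Universal covers}
Let $\XX_\pm=\Irr(\CC_\pm)/U$, formed with respect to $U$, and let
$\DD=\dz(U,Z(U)_p)$.

\begin{lemma}\label{lem:cover}
If $S$ satisfies iDT, there is an $\Aut(U)\times\GG$-equivariant bijection
$\Omega:\XX_+\to\XX_-\sqcup\DD$ such that $x$ and $\Omega(x)$ are linked. If
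only $\mathsf D_0$ is assumed in Definition~\ref{def:ind}, the same holds for
the subsets of pairs of height zero.
\end{lemma}

\begin{proof}
Fix $\lambda\in\Irr(Z(U))$ and put $W=\ker\lambda$. The stabilizer of
$\lambda$ in $\Aut(U)\times\GG$ lies in $\Aut(U)_W\times\GG$, and
$\Aut(U)_W=\Aut(U/W)$. For pairs over $\lambda$, the groups $I_x$, the
functions $\varpi_x$ and the heights are therefore the same for $U$ as for
$U/W$. The hypothesis for $U/W$ and Lemma~\ref{lem:crit}(iii) give a bijection
on these pairs, equivariant under the stabilizer of $\lambda$. We do this for
one $\lambda$ in each orbit and transport the result.
\end{proof}

\subsection{Products and permutations}
For $r\geq0$, let $W_r$ be the $\Aut(S^n)$-set of $n$-tuples with entries in
$\CC_+\sqcup(\CC_-\times\{1,\dots,r\})$ in which each of the labels
$1,\dots,r$ occurs. It is empty for $r>n$.

\begin{lemma}\label{lem:norm}
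We have $\St(S^n,1)=\sum_r(-1)^rW_r$ in the Burnside ring of $\Aut(S^n)$.
\end{lemma}

\begin{proof}
Let $J\leq\Aut(S^n)$. Let $i$ run over representatives of the $J$-orbits on
the factors, and let $J_i$ be the group of automorphisms of the $i$th factor
induced by its stabilizer. Sending a subgroup to the product of its
projections retracts $\PS^J(S^n,1)$ onto the subposet of product subgroups.
With the trivial subgroup adjoined, this subposet is the product of the posets
of $J_i$-invariant $p$-subgroups of $S$. If a poset has a least element $0$,
then the value of $\epsilon$ on the complement of $0$ is the sum of the values
of the M\"obius function at the intervals $[0,Q]$. This sum is multiplicative
on products. The mark on the left is thus
\[
 \prod_i\bigl(|\CC_+^{J_i}|-|\CC_-^{J_i}|\bigr).
\]
A $J$-fixed tuple is determined by a $J_i$-fixed entry for each $i$. Suppose
that $j$ of these entries are odd chains. Their labelings are the surjections
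from a $j$-element set onto $\{1,\dots,r\}$, and the signed count of these
over all $r$ is $(-1)^j$. The mark on the right is therefore the same product.
\end{proof}

\begin{theorem}\label{thm:comp}
If $S$ satisfies iDT, then $\mathsf D(A,G,Z)$ holds for every ambient group
$A$. If $\mathsf D_0$ is assumed in Definition~\ref{def:ind} in place of
$\mathsf D$, then $\mathsf D_0(A,G,Z)$ holds.
\end{theorem}

\begin{proof}
An element of $\Irr(W_r)/G$ has the form $x=(x_1,\dots,x_n;\lambda)$. Here
each $x_i$ lies in $\XX_+$ or in a labeled copy of $\XX_-$, and
$\lambda\in\Irr(Z(G))$ pulls back under $\pi$ to the product of the central
characters of the $x_i$. We have $\VV_x=\bigotimes_i\VV_{x_i}$.

Let $\YY_r$ be the set of analogous tuples with entries in
$\DD\sqcup(\XX_-\times\{1,\dots,r\})$ in which every label occurs. These are
$G$-orbits of pairs for the $\Aut(S^n)$-set obtained from $W_r$ by replacing
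$\CC_+$ with a point. Apply $\Omega$ to the unlabeled entries of $x$, and give
the label $r+1$ to those images that lie in $\XX_-$. This defines an
$\Aut(G)\times\GG$-equivariant bijection
\[
 \Irr(W_r)/G\longrightarrow\YY_r\sqcup\YY_{r+1},\qquad x\longmapsto y.
\]
We claim that $x$ and $y$ are linked. Granting this, Lemmas~\ref{lem:crit}
and~\ref{lem:norm} give
\[
 \Delta(G,Z)=\sum_r(-1)^r\bigl([\YY_r]+[\YY_{r+1}]\bigr)=[\YY_0]=[\dz(G,Z)].
\]

To prove the claim, make $\XX_+$ into a groupoid. Its morphisms are the pairs
$(\alpha,T)$ defined as in $I_x$, except that $T$ may now map one module
$\VV_{x_i}$ to another. Do the same for $\XX_-\sqcup\DD$. Choose a base point
in each orbit, and choose morphisms from it to the other points of the orbit,
lying over the same elements of $\Aut(U)\times\GG$ on both sides. The linking
isomorphisms at the base points then extend to an isomorphism of groupoids
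$\Phi$. It commutes with scalars, lies over $\Aut(U)\times\GG$, and gives a
linking isomorphism at every object. On labeled entries, let $\Phi$ be the
identity.

Let $(\alpha,T)\in I_x$, and let $(\alpha_1,\dots,\alpha_n)w$ be the lift of
$\alpha$, where $w\in\mathfrak S_n$. Then
\[
 T(v_1\otimes\dots\otimes v_n)=\bigotimes_iT_iv_{w^{-1}(i)}
\]
for morphisms $(\alpha_i,T_i)$, which are unique up to scalars with product
$1$. Replacing each $T_i$ by $\Phi(T_i)$ defines an isomorphism of extensions
$I_x\to I_y$ that fixes the elements $(c_g,g)$. Clearly
$\dim\VV_x\sim\dim\VV_y$.

It remains to compare $\varpi_x$ and $\varpi_y$ on linear elements. Consider a
cycle of $w$ of length $\ell$ through $i$, and let $(\beta,T_\beta)\in I_{x_i}$
be the composite of the morphisms around it. By homogeneity, we may assume
that each of these composites has finite order. The cycle contributes the
factor $\tr T_\beta$ to $\tr T$, and the factor $|C_S(\beta)|$ to
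$|C_{S^n}(\alpha)|$. Hence
\[
 \varpi_x(\alpha,T)=\prod_{\text{cycles}}
 \left(\frac{|S|}{\dim\VV_{x_i}}\right)^{\ell-1}\varpi_{x_i}(\beta,T_\beta),
\]
and similarly for $y$. The factors $\varpi_{x_i}$ and $\varpi_{y_i}$ are
integral and congruent.

For $x_i=(\sigma,\psi)$, the number $|S|/\dim\VV_{x_i}$ is the integer
$|U_\sigma:Z(U)|/\psi(1)$. If it is prime to $p$, then $\bl(\psi)$ has defect
group $Z(U)_p$, so $\sigma$ is trivial and $\psi\in\DD$. The same then holds
for $y_i$. Since $x_i$ and $y_i$ have the same block and the same central
character, they are equal. Otherwise both integers are divisible by $p$. Thus
$\varpi_x(\alpha,T)$ is congruent to the corresponding value of $\varpi_y$,
and the claim is proved.

Block induction is compatible with direct products and with central quotients.
Passing to a central quotient lowers the defect of a character and that of its
block by the same amount \cite[Theorems~9.9 and~9.10]{Nav98}. Hence $x$ has
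height zero if and only if every $x_i$ does. Restricting the argument to these
tuples proves the assertion for $\mathsf D_0$.
\end{proof}

\section{Proof of the reduction theorems}\label{sec:red}

\subsection{The central-index induction}

\begin{proof}[Proof of Theorem~A]
We prove $\mathsf D(G)$ by induction on $m(G)$. Fix $A$ and $Z$. If
$O_p(G)>Z$, then $\St(G,Z)=0$ by Lemma~\ref{lem:marks}(iii), and $\dz(G,Z)$ is
empty. We may therefore assume that $Z=O_p(G)$.

\smallskip\noindent\emph{Case 1: there is $K\trianglelefteq A$ with
$Z(G)<K<G$.}
Each group $K_\tau$ contains $Z(G)$, so $m(K_\tau)\leq|K:Z(G)|<m(G)$. By
\eqref{eq:index}, $m(\wh G)\leq|G:K|<m(G)$. The non-abelian simple sections of
these groups are sections of $G$. The induction hypothesis and
Theorem~\ref{thm:descent} give $\mathsf D(A,G,Z)$.

\smallskip\noindent\emph{Case 2: there is no such $K$.}
Then $G/Z(G)$ is trivial or characteristically simple. If it is abelian, then
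$G$ is nilpotent, and so is the direct product of $Z$ and a $p'$-group. The
only chain is then the trivial one, and $\dz(G,Z)=\Irr(G)$. Otherwise
$G/Z(G)\cong S^n$ for a non-abelian simple group $S$, and
Theorem~\ref{thm:comp} applies.

This proves $\mathsf D(G)$. The last assertion of the theorem is
Corollary~\ref{cor:arith}(i) below.
\end{proof}

\subsection{Height-zero characters}
Two lemmas connect $\mathsf D_0$ with $\mathsf M$. The first is modeled on
Dade's deduction of the Alperin--McKay conjecture from his own \cite{Dad94};
for character triples, see \cite{RosMax}.

\begin{lemma}\label{lem:equiv}
Suppose that $Z=O_p(G)$ is central, and that $\mathsf M(G_\sigma)$ holds for
every non-trivial $\sigma\in\CC(G,Z)$. Then $\mathsf D_0(A,G,Z)$ and
$\mathsf M(A,G)$ are equivalent.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:loc}
 \sum_{\sigma\in\CC(G,Z)/A}(-1)^{|\sigma|}\Ind[\Loc(G_\sigma)]=[\dz(G,Z)].
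\end{equation}
The left side counts triples $(\sigma,D,\psi)$, where $D\geq Z$ stabilizes
$\sigma$ and $\psi$ is a height-zero character of $N_{G_\sigma}(D)$ in a block
with defect group $D$. If $D=Z$, then $\sigma$ is trivial, and we obtain
$[\dz(G,Z)]$. Fix $D>Z$. The virtual $N_A(D)$-set of $D$-stable chains has the
same mark at $J$ as $\St(G,Z)$ has at $JD$. This mark is zero, by
Lemma~\ref{lem:marks}(iii) with $R=D$. The contribution of $\sigma$ depends
only on $D$ and on the stabilizer of $\sigma$ in $N_A(D)$, so these
contributions cancel. This proves \eqref{eq:loc}.

For non-trivial $\sigma$, replace $[\Loc(G_\sigma)]$ by $[\Irr_0(G_\sigma)]$
in \eqref{eq:loc}, and apply $\pr_0$. Lemma~\ref{lem:height}(i) gives
$\pr_0\Ind[\Irr_0(G_\sigma)]=\pr_0\Ind[\Irr(G_\sigma)]$. Therefore
\[
 \pr_0\Delta(G,Z)-[\dz(G,Z)]=[\Irr_0(G)]-[\Loc(G)].\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:op}
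Let $K=O_p(G)Z(G)$. If $\mathsf M(\wh G)$ holds for the groups $\wh G$
attached to the linear characters $\zeta$ of $K$, then $\mathsf M(A,G)$ holds.
\end{lemma}

\begin{proof}
Let $X$ be the set of $p$-subgroups of $G/K$. We identify it with the set of
$p$-subgroups $D$ of $G$ containing $O_p(G)$. Those contained in $G_\zeta$
correspond to the $p$-subgroups $\wh D$ of $\wh G$ containing $\wh Z$. The
hypothesis gives
\[
 \sum_\zeta\pr_0\bigl(\zeta*[\Irr_0(\wh G)]\bigr)
 =\sum_\zeta\pr_0\bigl(\zeta*[\Loc(\wh G)]\bigr),
\]
where $\zeta$ runs over the $A\times\GG$-orbits of linear characters of $K$.

The height-zero characters of $K$ are its linear characters. By
Lemma~\ref{lem:height}(ii) and Proposition~\ref{prop:cent}(ii), the left side
is $[\Irr_0(G)]$.

Let $(D,\psi)\in\Loc(G)$. Then $D\geq O_p(G)$. By \cite[Lemma~2.2]{Mur94},
$\psi$ lies over height-zero characters of $KD=D\times Z(G)_{p'}$, and these
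are linear. Thus $\psi=\zeta*\eta$ for a linear $D$-invariant character
$\zeta$, and the pair $(\wh D,\eta)$ has height zero by
Proposition~\ref{prop:cent}(ii). For linear $\zeta$, equation~\eqref{eq:deg2}
shows that $p^{d(\zeta*\eta)}=|D|$ if and only if $p^{d(\eta)}=|\wh D|$. The
characterization of $\Loc$ in Section~\ref{sec:not} now shows that the right
side is $[\Loc(G)]$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
We prove $\mathsf M(G)$ and $\mathsf D_0(G)$ together, by induction on $m(G)$.
As in the proof of Theorem~A, the assertion $\mathsf D_0(A,G,Z)$ is trivial
unless $Z=O_p(G)$. If $O_p(G)$ is not central, this proves $\mathsf D_0(G)$.
In this case $m(\wh G)<m(G)$ in Lemma~\ref{lem:op}, and $\mathsf M(G)$
follows.

Suppose that $O_p(G)$ is central. For non-trivial $\sigma$ we have
$Z(G)\leq G_\sigma<G$, so $\mathsf M(G_\sigma)$ holds by induction. By
Lemma~\ref{lem:equiv}, it suffices to prove $\mathsf D_0(A,G,O_p(G))$. We
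follow the two cases in the proof of Theorem~A, using the versions of
Theorems~\ref{thm:descent} and~\ref{thm:comp} for $\mathsf D_0$. Only the
hypothesis of the latter needs to be checked. Let $G_1$ be quasisimple with
$G_1/Z(G_1)\cong S$, where $G/Z(G)\cong S^n$. Then $m(G_1)\leq m(G)$, so the
induction hypothesis applies to the stabilizers of its non-trivial chains.
Lemma~\ref{lem:equiv} therefore converts the iAMT condition into
$\mathsf D_0(G_1\rtimes\Aut(G_1),G_1,O_p(G_1))$, as required.

The last assertion of the theorem is Corollary~\ref{cor:arith}(ii).
\end{proof}

Since $\mathsf D$ implies $\mathsf D_0$, the same proof gives $\mathsf M(G)$
under the hypothesis of Theorem~A.

\subsection{Arithmetic consequences}
For $\psi\in\Irr(H)$, let $\beta(\psi)$ be the class, in the Brauer group of
$\Q_p(\psi)$, of the simple component of $\Q_p(\psi)H$ that belongs to $\psi$.
Its order is the Schur index of $\psi$ over $\Q_p$. Put
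\[
 \mathbf t(\psi)=\bigl(d(\psi),\ \pm r(\psi)\bmod p,\ \Q_p(\psi),\
   \beta(\psi)\bigr).
\]

\begin{corollary}\label{cor:arith}
Let $\bb$ be a block of $G$ with defect group $D$.
\begin{enumerate}
\item Suppose that $\mathsf D(G)$ holds. Let $Z\leq Z(G)$ with $Z<D$, and let
$\lambda\in\Irr(Z)$. For every quadruple $\mathbf t$,
\[
 \sum_{\sigma\in\CC(G,Z)/G}(-1)^{|\sigma|}
 \bigl|\{\psi\in\Irr(G_\sigma\mid\lambda)\mid
   \bl(\psi)^G=\bb,\ \mathbf t(\psi)=\mathbf t\}\bigr|=0.
\]
\item Suppose that $\mathsf M(G)$ holds, and let $\cc$ be the Brauer
correspondent of $\bb$ in $N_G(D)$. There is a bijection
$\Irr_0(\bb)\to\Irr_0(\cc)$ that preserves $\mathbf t$ and is equivariant
under the stabilizer of $\bb$ in $\Aut(G)_D\times\GG$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $A=G$ in (i) and $A=G\rtimes\Aut(G)$ in (ii). It suffices to show that
related pairs have the same invariants. Condition~(i) of
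Definition~\ref{def:rel} gives equality of $d$ and of $\pm r$ modulo $p$. It
also gives equality of the fields, because the stabilizer $\GG_\psi$ is
$\Gamma_x\cap(1\times\GG)$. For $z\in Z(G)$, the class of $(z,\id)$ is the
inverse of the scalar by which $z$ acts. Hence condition~(ii) gives equality
of the central characters. Condition~(iii), with $e=1$, gives equality of the
induced blocks.

Finally, the preimage of $1\times\GG_\psi$ in $E_x$ is the group of semilinear
bijections of $V$ that commute with $H$. By Galois descent, its class in the
continuous cohomology group $H^2(\GG_\psi,\K^\times)$ is $\beta(\psi)$, up to
a universal sign convention. The isomorphism $\phi$ preserves this class.
\end{proof}

\section{Examples of the inductive conditions}\label{sec:ex}

If $p\nmid|S|$, then the covering groups of $S$ are $p'$-groups, and both
conditions hold trivially. The simple sections of a group are sections of its
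composition factors. Theorem~C is therefore a consequence of Theorems~A and~B
and the following result. The corresponding verification for the inductive
Alperin--McKay condition is due to Koshitani and Sp\"ath \cite{KS16}.

\begin{theorem}\label{thm:cyclic}
A non-abelian simple group $S$ with non-trivial cyclic Sylow $p$-subgroups
satisfies iDT and iAMT for $p$.
\end{theorem}

\subsection{Blocks with cyclic defect groups}
Let $G$ be a covering group of $S$, with ambient group $A$ and Sylow
$p$-subgroup $P$. Then $p$ is odd, $p\nmid|Z(G)|$, and $P$ is cyclic. By
Blau's theorem \cite{Bla85}, which uses the classification of finite simple
groups, $P$ is a trivial intersection subgroup. Put
\[
 B=N_A(P),\qquad N=N_G(P),\qquad C=C_G(P)=P\times C'.
\]
Every irreducible character of $G$ has defect zero or $p'$-degree, and every
irreducible character of $N$ has $p'$-degree. The non-trivial chains form one
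$G$-orbit, with stabilizer $B$ in $A$. For both conditions it thus suffices to
construct a $B\times\GG$-equivariant bijection $\Irr_{p'}(G)\to\Irr(N)$,
$\chi\mapsto\psi$, with $(A,\chi)\approx(B,\psi)$. Since $G$ is perfect and
$P$ is abelian, $P\leq[N,N]$. Hence the linear characters of $N$ have
$p'$-order.

Let $\bb$ be a block with defect group $P$ and inertial index $e$, and let
$\cc$ be its Brauer correspondent. We use the following standard facts.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The block $\cc$ has $e$ characters trivial on $P$, and these reduce to
its simple modules. Its other $(|P|-1)/e$ characters have the form
$\Ind_C^N(\lambda\times\theta)$ with $1\neq\lambda\in\Irr(P)$ and
$\theta\in\Irr(C')$. They agree on $p$-regular elements. The sum of all of
them and any one character of the first kind is projective.
\item There is a bijection $\Irr(\bb)\to\Irr(\cc)$, matching exceptional
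characters, such that corresponding characters agree up to a sign on the
$p$-singular elements of $N$. This holds in every finite group with a cyclic
trivial intersection Sylow $p$-subgroup \cite{Dad66,Rou98}.
\item The Green correspondents of the simple $\cc$-modules have simple heads,
and each simple $\bb$-module $M$ occurs as such a head exactly once. The Green
correspondent with head $M$ is the reduction of a torsion-free quotient of the
projective cover $P_M$ over $\OO$. This quotient affords one of the two ends
of the edge $M$ in the Brauer tree \cite[Theorem~2]{Gre74}.
\end{enumerate}

Root each Brauer tree at its exceptional vertex, if it has one. Otherwise,
note that the ends of an edge have $p'$-degrees whose sum is divisible by $p$.
These degrees are different, so no edge is reversed by $B\times\GG$. The
stabilizer of the block therefore fixes a vertex, and we can choose the roots
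equivariantly.

If $\chi$ is not at the root, let $M$ be the edge leading from $\chi$ towards
the root. We send $\chi$ to the character $\psi$ of $N/P$ whose reduction
corresponds to $M$ in (c). If $\chi$ is at the root, (a) and (b) give a
character $\psi$ of $\cc$, non-trivial on $P$, such that
$\chi=\varepsilon\psi$ on $p$-singular elements, where $\varepsilon=\pm1$.
Evaluation on $P$ gives $\chi(1)\equiv\varepsilon\psi(1)$. By (a), it follows
that $\varepsilon$ and $\psi$ are unique. We have thus defined an equivariant
bijection.

\subsection{Verification of the relation}

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
Let $V$ and $V'$ afford $\chi$ and $\psi$. We shall construct a homomorphism
of symmetries $(b,T)\mapsto(b,T')$ that gives Definition~\ref{def:rel}(ii),
and a sign $\varepsilon$ such that
\begin{equation}\label{eq:trace}
 \tr T\equiv\varepsilon\tr T'
 \quad\text{for all linear $(a,T)$ of finite order with $a\in C_A(P)$.}
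\end{equation}
This is enough. Indeed, $|G:N|\equiv1$, so the case $T=\id$ gives
$\delta(\chi)\sim\delta(\psi)$. For the block condition we use
Lemma~\ref{lem:crit}(i), in which both modules have $p'$-dimension. Class sums
of length divisible by $p$ contribute zero on both sides. Every other class
contains an element $a\in C_A(P)$. For such $a$, the symmetry of $\Ind_N^GV'$
induced by $T'$ commutes with $P$, and $P$ fixes only one component of this
module. Its trace is thus congruent to $\tr T'$, and \eqref{eq:trace} gives
the required congruence.

\smallskip\noindent\emph{Case 1: $\chi$ is not at the root.}
If the quotient of $P_M$ in (c) affords $\chi$, let $\Lambda$ be this quotient
and put $i=0$. Otherwise, let $\Lambda$ be its kernel and put $i=1$. Since
$\chi$ occurs once in $P_M$, the lattice $\Lambda\subseteq V$ is determined up
to a scalar. Every symmetry therefore maps it onto a scalar multiple. Let
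$\bar V'$ be the reduction of $V'$. As $P$ is a trivial intersection subgroup,
the reduction $\bar\Lambda$ restricts to $N$ as the sum of $\Omega^i\bar V'$
and a projective module. Hence the Tate cohomology group
$\wh H^i(P,\bar\Lambda)$ is isomorphic to $\bar V'$.

The natural action of the symmetries on this group gives a homomorphism $t$ as
in Lemma~\ref{lem:lift}. We apply that lemma with $W=\Hom_\K(V',V)$. As a
$kP$-module, $\bar\Lambda$ is the sum of a free module and indecomposable
modules of dimension $1$ if $i=0$, or of dimension $|P|-1$ if $i=1$. An
endomorphism commuting with $P$ therefore has trace equal to $(-1)^i$ times
its trace on $\wh H^i(P,\bar\Lambda)$. This proves \eqref{eq:trace} with
$\varepsilon=(-1)^i$.

\smallskip\noindent\emph{Case 2: $\chi$ is at the root.}
Write $V'=\Ind_C^NV_0$, where $V_0$ affords $\lambda\times\theta$. Let
$\Sigma_0$ be the stabilizer of $\lambda\times\theta$ in $B\times\GG$. The
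stabilizer of $\psi$ is $N\Sigma_0$, and $N\cap\Sigma_0=C$. Both extensions
thus consist of the symmetries over $\Sigma_0$, taken modulo $C$. Each such
symmetry $T'$ of $V'$ is induced by a unique symmetry $T_0$ of $V_0$.

For $\xi\in\Irr(P)$, let $V_\xi$ be the $\xi$-isotypic component of $V$. The
virtual $C'$-module $V_\xi-V_1$ depends only on the values of $\chi$ on
$p$-singular elements. It therefore affords $\varepsilon\,{}^n\theta$ if
$\xi={}^n\lambda$ with $n\in N$, and is zero otherwise. Put
$W_\xi=\Hom_{C'}(V_0,V_\xi)$, so that
$\dim W_\lambda-\dim W_1=\varepsilon$. Pairs $(T,T_0)$ lying over the same
element of $\Sigma_0$ act semilinearly on the lines
\[
 \mathcal L_1=\bigl(\det W_\lambda\otimes(\det W_1)^{-1}\bigr)^{\varepsilon},
 \qquad
 \mathcal L_2=\det\Hom_\K(V',V).
\]
Choose integers $i,j$ with $i|P|+j|A|_{p'}\chi(1)\psi(1)=1$, and put
\[
 \mathcal L=\mathcal L_1^{\,i|P|}\otimes\mathcal L_2^{\,j|A|_{p'}}.
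\]
A pair of scalars $(c,c_0)$ acts on $\mathcal L$ as $c/c_0$. The group $C$
acts trivially on $\mathcal L$, because $C'$ acts trivially on
$\mathcal L_1$ and the linear characters of $N$ have $p'$-order. Fix a basis
vector of $\mathcal L$. For each $T$ there is a unique $T_0$ such that
$(T,T_0)$ fixes this vector. The map $T\mapsto T'$ so defined gives
Definition~\ref{def:rel}(ii).

It remains to prove \eqref{eq:trace}. Let $g=(a,T)$ be as there. The element
$a$ fixes $\psi$ and $\lambda$, so it lies in $\Sigma_0$. Replacing $g$ by its
$p'$-part changes neither trace modulo $\mm$, so we may assume that $g$ has
$p'$-order. The finite group $J=\langle G,g\rangle$ of symmetries acts
irreducibly on $V$. It has $P$ as a trivial intersection Sylow subgroup, and
$C_J(P)=P\times C'\langle g\rangle$. Apply (b) to $J$. An irreducible
character of $N_J(P)$ is either trivial on $P$ or has no $P$-fixed vectors.
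Hence each $V_\xi-V_1$ is, up to a sign, a genuine $C'\langle g\rangle$-module.

It follows that $V_\lambda-V_1$ affords $\varepsilon\widetilde\theta$ for an
extension $\widetilde\theta$ of $\theta$, and that $V_\xi-V_1=0$ unless $\xi$
is $N$-conjugate to $\lambda$. Realize $\widetilde\theta$ on $V_0$, and let
$T_0$ be the action of $g$. Then $(T,T_0)$ acts trivially on $\mathcal L_1$.
On $\mathcal L_2$, its order divides that of $a$, since the corresponding
powers of $T$ and $T_0$ are the same scalar. So $(T,T_0)$ acts trivially on
$\mathcal L$, and $T_0$ is the symmetry attached to $T$. Finally,
\[
 \tr T\equiv\sum_{\xi\in\Irr(P)}\bigl(\tr T|_{V_\xi}-\tr T|_{V_1}\bigr)
 =\varepsilon\sum_{n\in N/C}{}^n\widetilde\theta(g)=\varepsilon\tr T'.
 \qedhere
\]
\end{proof}

\end{document}
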